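# Violation of the Onsager symmetry in a generic localized magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Peltier coefficient $\Pi$ and the thermopower $S$ of a classical Hamiltonian gas between two reservoirs need not obey $\Pi=TS$. For dilute hard disks or spheres in a straight channel containing a small patch of magnetic field, we derive the leading term of $TS-\Pi$ and show that it is nonzero for a generic field profile. The violation survives small perturbations of the field, including its direction. The Onsager symmetry proposed for generic fields therefore fails in both two and three dimensions.

*Introduction.—* Microscopic reversibility makes the matrix of linear transport coefficients symmetric [1]. For charge and heat this reads $L_{eh}=L_{he}$, or $\Pi=TS$. In a magnetic field only the Onsager–Casimir relation $\Pi(\mathbf B)=TS(-\mathbf B)$ is guaranteed [2]. The difference matters because an asymmetric matrix escapes the usual bounds on thermoelectric efficiency [3].

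Two-terminal transport of independent particles is symmetric in any field. Probe terminals can break the symmetry [4,5], and Ref. [4] asked whether interactions alone can do so. Generalized time reversals protect it in uniform fields [6] and in fields with suitable spatial symmetries [7,8]. Luo, Benenti, Casati and Wang [7] proved it for fields $B(x)$, argued from simulations that it holds for generic $B(x,y)$, and conjectured it for three-dimensional fields of varying direction. Campisi [9] exhibited violations for the relaxation functions of closed spin systems, leaving the thermoelectric question open. Within Boltzmann theory, inelastic collisions are known to spoil a related identity for the bulk transverse Peltier tensor [10].

In this letter we settle the question negatively in the setting of Ref. [7]: identical particles with a central pair interaction, here a hard core, in a rectangular box between two ideal reservoirs. The proof starts from the particle dynamics and assumes neither molecular chaos nor mixing.

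*Theory.—* We set $m=q=k_BT=1$ and work in dimension $D=2$ or $3$. The box has length $\ell$ along $x$, width $W$ along $y$ and, if $D=3$, height $W'$. For $D=2$ we put $W'=1$. The particles have diameter $d$, obey $\dot v=v\times\mathbf B$ with $\mathbf B$ smooth, and collide elastically. Their centers reflect specularly from the lateral walls. As usual, we discard the null set of trajectories with grazing, multiple or accumulating collisions [11].

The faces $x=0$ and $x=\ell$ are open and carry the labels $\sigma=+1$ and $\sigma=-1$. Particles arrive at inward states $\gamma$ on these faces as a Poisson process of intensity $\zeta\,d\nu\,dt$, where
$$d\nu=|v_x|f(v)\,dS\,dv,\qquad f=(2\pi)^{-D/2}e^{-\varepsilon},\qquad \varepsilon=|v|^2/2,$$
and $\zeta$ is the reservoir density. A particle reaching an open face from inside departs. An arrival that would overlap another particle is reflected, and counts as an arrival and a departure.

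Let $\phi_N=1$ and $\phi_E=\varepsilon$. The forces $X_N=\Delta(\mu/T)$ and $X_E=-\Delta(1/T)$ multiply the arrival rate by $\exp[\sigma(X_N+X_E\varepsilon)/2]$. The current $J_j$, averaged over the two faces, is half the mean rate of $\sum_{\rm arr}\sigma\phi_j-\sum_{\rm dep}\sigma\phi_j$. We use Kubo's definition, with the forces switched on in equilibrium at $t=0$:
$$L_{jk}=\lim_{\kappa\downarrow0}\ \kappa\int_0^\infty e^{-\kappa t}\,\frac{\partial J_j(t)}{\partial X_k}\Big|_{X=0}dt. \tag{1}$$
Since $L_{ee}=L_{NN}$, $L_{eh}=L_{NE}-\mu L_{NN}$ and $L_{he}=L_{EN}-\mu L_{NN}$,
$$TS-\Pi=(L_{NE}-L_{EN})/L_{NN}. \tag{2}$$

A *profile* is a smooth, compactly supported function $b$ on the plane. It defines the field
$$\mathbf B_\rho=\rho^{-1}b\big((r_\parallel-r_0)/\rho\big)\,\hat z,\qquad r_0=(\ell/2,W/2),$$
where $\parallel$ denotes projection on the $xy$ plane. The support lies in a disk (a column if $D=3$) of radius $O(\rho)$, which we call the *patch*.

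The answer involves the linearized collision operator
$$\mathcal Ch(v)=\int dv_*\,dn\,[(v-v_*)\cdot n]_+\,f(v_*)\,(h+h_*-h'-h_*').$$
Here $n$ is a unit vector, $v'=v-[(v-v_*)\cdot n]n$ and $v_*'=v+v_*-v'$. With $s(v)=\operatorname{sgn}v_x$, define
$$G=[\varepsilon,\mathcal C]s,\qquad \psi(v)=G(v)/v_x.$$
The function $\psi$ is even in each velocity component. Let $\tilde v$ be the final velocity of a single particle scattered by $b\,\hat z$ in infinite space, with initial velocity $v$ and impact parameter $p$. Put
$$\Gamma(b)=\int dv\,dp\,|v_\parallel|f(v)\,F(v,\tilde v),\qquad F=\mathbf 1(v_x\tilde v_x<0)\,[\psi(\tilde v)-\psi(v)]. \tag{3}$$

**Theorem.** *Fix the box and $D\in\{2,3\}$.*

*(i) For every profile $b$, the coefficients in the field $\mathbf B_\rho$ satisfy*
$$\lim_{\rho\to0}\ \limsup_{d\to0}\ \limsup_{\zeta\to0}\left|\frac{TS-\Pi}{\zeta d^{D-1}\rho}-\frac{\sqrt{2\pi}\,\ell}{4W}\,\Gamma(b)\right|=0. \tag{4}$$

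*(ii) The condition $\Gamma(b)\neq0$ is generic. It is open in the uniform norm among profiles supported in any given disk, and every profile is a $C^\infty$ limit of profiles that satisfy it and have a common compact support.*

*(iii) Let $\Gamma(b)\ne0$ and let $\rho$ be small enough. Every smooth field on the box that is uniformly close enough to $\mathbf B_\rho$ gives $\Pi\neq TS$, for all sufficiently small $d$ and then all sufficiently small $\zeta$.*

For $D=3$, adding a weak uniform field along $x$ in (iii) gives a counterexample whose strength and direction both vary.

*Linear response.—* We first show that (1) exists. Put $dm=f(v)\,dr\,dv$. The Gibbs measure gives weight $\propto\zeta^N dm^N/N!$ to nonoverlapping configurations $\omega$. Over a time interval, the dynamics maps the initial configuration and the arrivals bijectively to the final configuration and the departures. This map preserves Liouville measure, particle number and energy. Hence the Gibbs measure is stationary, and the departures form a Poisson process with the same flux, independent of the final configuration. This is the mechanism of Burke's theorem [12].

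Let $\Omega$ be the set of configurations from which the box empties with positive probability. It does not depend on $\zeta$. The empty state $\emptyset$ is an atom of a finite invariant measure. By recurrence and Kac's lemma, $\Omega$ is therefore invariant, and the emptying time $t_*$ has finite mean from almost every point of $\Omega$.

Our equilibrium state $\pi$ is the Gibbs measure conditioned on $\Omega$, which is the state reached from an empty box. The departures are still Poisson under $\pi$. We write $\langle\cdot\rangle=\int d\nu(\gamma)\,d\pi(\omega)$.

Let $w_j(\omega)$ be the expected value of $\sum_{\rm dep}\sigma\phi_j$ up to time $t_*$, starting from $\omega$. It is finite by the conservation laws and Wald's identity. Set
$$g_j(\gamma,\omega)=w_j(\omega+\gamma)-w_j(\omega)$$
for an accepted arrival, and $g_j=\sigma\phi_j$ for a reflected one.

**Lemma 1.** *For every field, diameter and density the limit (1) exists, and*
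$$4L_{jk}=\zeta\int\phi_j\phi_k\,d\nu-\zeta\langle\sigma\phi_kg_j\rangle,\qquad \langle g_j^2\rangle\le\int\phi_j^2\,d\nu. \tag{5}$$

*Proof.* Let $Y=\sum_{\rm dep}e^{-\kappa t}\sigma\phi_j$, summed over all $t>0$. Let $w^\kappa(\omega)$ be its expectation starting from $\omega$, and define $g^\kappa$ from $w^\kappa$ as above. By the Markov property and the martingale representation for Poisson processes [13],
$$Y=w^\kappa(\omega_0)+\int e^{-\kappa t}g^\kappa(\gamma,\omega_{t-})\,dM(t,\gamma),$$
where $M$ is the compensated arrival process. The departures are Poisson and $\int\sigma\phi_j\,d\nu=0$, so taking second moments gives
$$\zeta\int\phi_j^2\,d\nu=2\kappa\int(w^\kappa)^2d\pi+\zeta\langle(g^\kappa)^2\rangle. \tag{6}$$
The derivative of the log-likelihood of the arrivals with respect to $X_k$ is $\frac12\int\sigma\phi_k\,dM$. Correlating it with the currents gives the first formula in (5) at finite $\kappa$, with $g^\kappa$ in place of $g_j$.

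Since $\pi(\emptyset)>0$, Eq. (6) implies $\kappa w^\kappa(\emptyset)\to0$. Splitting $Y$ at $t_*$,
$$w^\kappa(\omega)-w^\kappa(\emptyset)=\mathbb E_\omega\sum_{{\rm dep},\,t\le t_*}e^{-\kappa t}\sigma\phi_j-\mathbb E_\omega(1-e^{-\kappa t_*})\,w^\kappa(\emptyset)\ \longrightarrow\ w_j(\omega).$$
Thus $g^\kappa\to g_j$ almost everywhere. By (6) it also converges weakly in $L^2$, and (5) follows. ∎

*Dilute limit.—* For a one-particle state $\xi=(r,v)$, let $\chi^-(\xi)$ and $\chi^+(\xi)$ be the labels $\sigma$ of the faces reached by its backward and forward collisionless orbits. Up to a null set, an orbit reaches an open face in both time directions or in neither. In the second case we call it *trapped* and set $\chi^\pm=0$. Almost no arrival is trapped. Put
$$h_j^\pm=\phi_j\chi^\pm,\qquad (h,\bar h)=\int h\bar h\,dm,\qquad A(\mathbf B)=(\chi^-,[\varepsilon,\mathcal C]\chi^+).$$

Collisions $(r,n,v,v_*)$ carry the measure
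$$d\lambda=\tfrac12[(v-v_*)\cdot n]_+\,f(v)f(v_*)\,dr\,dn\,dv\,dv_*.$$
Each collision defines four orbits issuing from $r$: two backward, with velocities $v,v_*$, and two forward, with velocities $v',v_*'$. Call the collision *regular* if none of the four is trapped, and neither the backward pair nor the forward pair meets again at equal times. Define
$$\mathcal E(\mathbf B)=\int_{\rm irregular}(1+\varepsilon+\varepsilon_*)^2\,d\lambda.$$

**Lemma 2.** *For every smooth field, $4L_{NN}/\zeta\to\int(1-\chi^-\chi^+)\,d\nu$ as $\zeta\to0$. Moreover, with an absolute constant $C$,*
$$\limsup_{d\to0}\ \limsup_{\zeta\to0}\left|\frac{4(L_{NE}-L_{EN})}{\zeta^2d^{D-1}}-A(\mathbf B)\right|\le C\,\mathcal E(\mathbf B). \tag{7}$$

The term $A$ is what one obtains by integrating the collision term along ballistic orbits, as was done for point contacts in Ref. [14]. The difficulty is that trapped particles stay for times that diverge as $\zeta\to0$. We control them with the inequality in (5).

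*Proof. Step 1: reduction to pairs.* Write $g_j=h_j^+(\gamma)+R_j$. Equation (5) becomes
$$4L_{jk}=\zeta\int\phi_j\phi_k(1-\chi^-\chi^+)\,d\nu-\zeta\langle h_k^-R_j\rangle,\qquad \langle R_j^2\rangle+2\langle h_j^+R_j\rangle\le0. \tag{8}$$
The first term of $L_{jk}$ is symmetric in $j,k$. We now drop the index $j$ and put
$$U(\omega)=w(\omega)-\sum_{\xi\in\omega}h^+(\xi),\qquad \bar R(\omega)=\int R(\gamma,\omega)\,d\nu.$$
For accepted arrivals, $R=U(\omega+\gamma)-U(\omega)$.

Let $\omega_t$ evolve without arrivals, up to the time the box empties. Conditioning on the time of the first arrival shows that $w(\omega_t)$, plus the departures already counted, has time derivative $-\zeta\int g\,d\nu$. Since $\int h^+d\nu=0$, this gives
$$U(\omega_0)-U(\omega_t)=\Delta+\zeta\int_0^t\bar R(\omega_{t'})\,dt', \tag{9}$$
where $\Delta$ is the total change of $\sum h^+$ in collisions.

In particular, $R(\gamma,\emptyset)$ is $\zeta$ times the integral of $\bar R$ along the orbit of $\gamma$. These orbits cover the untrapped states with $dm=d\nu\,dt$. The empty box has probability $\pi_0=1-O(\zeta)$, one-particle states in $\Omega$ have weight $\pi_0\zeta\,dm$, and all other states have probability $O(\zeta^2)$. For $h=h_k^-$ or $h=h_j^+$ we therefore obtain
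$$\langle hR\rangle=\pi_0\zeta\int H\,R(\gamma,\xi)\,d\nu\,dm+O\big(\zeta\langle R^2\rangle^{1/2}\big),\qquad H=h(\gamma)+h(\xi). \tag{10}$$
Here $R(\gamma,\xi)$ is set to zero for $\xi\notin\Omega$.

Now $\pi_0\zeta\int R^2d\nu\,dm\le\langle R^2\rangle$. So (8), (10) and the Cauchy–Schwarz inequality give $\langle R^2\rangle=O(\zeta)$. This proves the claim on $L_{NN}$ and shows that $R(\gamma,\xi)$ is bounded in $L^2(d\nu\,dm)$.

Take any weak limit $R^0$ along a sequence $\zeta\to0$. Along that sequence,
$$\zeta^{-1}\langle h_k^-R\rangle\to\int H_k^-R^0\,d\nu\,dm,\qquad \int\big[(R^0)^2+2H^+R^0\big]\,d\nu\,dm\le0. \tag{11}$$

*Step 2: identification of $R^0$.* We claim that $R^0=0$ on pairs $(\gamma,\xi)$ that never touch. We also claim that $R^0=\Delta$ on pairs with $\xi$ untrapped that collide once and then both depart.

Apply (9) to both terms of $U(\xi+\gamma)-U(\xi)$. In the first case stop when $\gamma$ departs, so that the final values of $U$ cancel. In the second case stop when the box empties. Restrict to pairs for which these times are at most $t_0$.

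By Liouville's theorem, the $L^1$ norm of the integral terms in (9) is then at most
$$C(t_0)\,\zeta\Big[\int|\bar R|\,dm+\int|\bar R|\,dm\,dm\Big],$$
where the integrals run over one- and two-particle states in $\Omega$. Since $\langle R^2\rangle=O(\zeta)$, they are $O(1)$ and $O(\zeta^{-1/2})$ respectively. The bound tends to zero, and $t_0$ is arbitrary, so both claims follow.

*Step 3: small diameter.* The map from a colliding pair to its first collision is injective and carries $d\nu\,dm$ to a restriction of $d^{D-1}d\lambda$. For almost every regular collision, and $d$ small enough, the four orbits produce no other contact and $\chi^\pm$ take their values at $d=0$. Call the resulting pairs *good*, and all other touching pairs *bad*.

Pairs that overlap on arrival have measure $O(d^D)$. By dominated convergence, the bad pairs weighted by $(1+\varepsilon+\varepsilon_*)^2$ have measure at most $d^{D-1}[\mathcal E+o(1)]$.

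On good pairs $R^0=H^{+\prime}-H^+$, so
$$(R^0)^2+2H^+R^0=(H^{+\prime})^2-(H^+)^2.$$
The right side integrates to zero over all of $\lambda$, by the symmetry between incoming and outgoing velocities. Its integral over good pairs is thus $d^{D-1}[O(\mathcal E)+o(1)]$. The inequality in (11) now yields
$$\int_{\rm bad}(R^0+H^+)^2\,d\nu\,dm\le d^{D-1}[C\mathcal E+o(1)].$$
By Cauchy–Schwarz, $\int_{\rm bad}|H_k^-R^0|$ obeys a bound of the same form. Finally,
$$\int H_k^-(H_j^{+\prime}-H_j^+)\,d\lambda=-(h_k^-,\mathcal Ch_j^+).$$
Inserting these facts in (8) and (11) and antisymmetrizing in $j,k$ gives (7). ∎

*Localized field.—* We need two estimates on $\mathcal C$. It is the sum of a multiplication operator and an integral operator with kernel $K=K_0-K_1-K_2$, whose three parts come from $h_*$, $h'$ and $h_*'$ [11]. Let $e=(v-v_1)/|v-v_1|$ and let $f_1$ be the one-dimensional Gaussian. Then $K_0\propto|v-v_1|f(v_1)$, and
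$$D=3:\quad K_1=K_2=\frac{f_1(v_1\cdot e)}{|v-v_1|},$$
$$D=2:\quad K_1=f_1(v_1\cdot e),\qquad K_2=\frac{f_1(v_1\cdot e)}{|v-v_1|}\int|v\cdot e_\perp-y|\,f_1(y)\,dy.$$
Since $(v_1\cdot e)^2\ge|v_1|^2-|v|^2$, we have the Grad-type bound
$$K_i(v,v_1)\le C\,\frac{(1+|v|+|v_1|)^2}{|v-v_1|}\,e^{-(|v_1|^2-|v|^2)_+/2}. \tag{12}$$

Next, $G(v)=\int K(v,v_1)(\varepsilon-\varepsilon_1)s(v_1)\,dv_1$ is continuous and vanishes for $v_x=0$. Rotate $v$ into that plane, through an angle $O(|v_x|/|v|)$. As $K$ is rotation invariant, this amounts to changing $s(v_1)$ on two wedges of that opening angle. Hence (12) gives
$$|\psi(v)|\le C(1+|v|)^6/|v|. \tag{13}$$
In particular, (3) converges absolutely.

**Lemma 3.** *As $\rho\to0$, $\ \mathcal E(\mathbf B_\rho)=o(\rho)$ and $A(\mathbf B_\rho)=\ell W'\rho\,\Gamma(b)+o(\rho)$.*

*Proof.* Let $\mathcal K(r)$ be the cone of velocities whose straight line through $r$, reflected at the lateral walls, meets the patch. Let $\theta(r)$ be its angular measure in the plane.

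Unfolding the reflections gives images of the patch centered at $r_0+(0,iW)$, $i\in\mathbb Z$. Sum the angles subtended by those with $|i|\le1/\rho$. All the others are seen within an angle $O(\rho)$ of the $y$ axis. Therefore
$$\theta(r)\le C\rho\big[|r_\parallel-r_0|^{-1}+\log(1/\rho)\big].$$
Hölder's inequality with exponents $3$ and $3/2$ in the inner integral gives, for any $c>0$,
$$\int dr\iint_{\mathcal K(r)^2}\frac{e^{-c(|v|^2+|v_1|^2)}}{|v-v_1|}\,dv\,dv_1\le C\int\theta^{4/3}dr=o(\rho). \tag{14}$$

Any two of the four velocities of a collision have joint density proportional to some $fK_i$. By (12) and (14), collisions with two velocities in $\mathcal K(r)$ contribute $o(\rho)$ to $\mathcal E$. The polynomial weight in $\mathcal E$ is absorbed by slightly raising the temperature.

In the remaining collisions, each of the two pairs contains a straight reflected orbit. With $r$ and the other orbit fixed, a second meeting confines the velocity of the straight one to a countable union of curves. This is a null event.

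A trapped state lies either in the patch or on a segment that returns to the patch after a reflection in $y$. In the latter case $|x-\ell/2|\le C\rho$ and $|v_x|\le C\rho|v_y|$. Trapped states thus contribute $O(\rho^2)$, and $\mathcal E=o(\rho)$.

Now write $\chi^\pm=\mp s+\delta^\pm$, where $\delta^\pm$ vanish outside $\mathcal K(r)$. Since $[\varepsilon,\mathcal C]$ is antisymmetric,
$$A=-(G,\chi^-+\chi^+)+(\delta^-,[\varepsilon,\mathcal C]\delta^+).$$
The last term is $o(\rho)$ by (12) and (14). In the first term, $\chi^-+\chi^+$ equals $2\sigma$ on orbits that return to their face of entry $\sigma$, and zero on all others.

The interior of the patch contributes $O(\rho^2)$. On each straight segment outside it, $\psi$ is constant and $G\,dt=\psi\,dx$, with total displacement at most $\ell$. Label the segments that begin or end on the patch by their flux through its boundary, which is $\rho W'|v_\parallel|f\,dv\,dp$ in scaled variables.

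For almost every $(v,p)$ and small $\rho$, the orbit visits the patch only once. If it is sent back, then
$$-2\sigma\int G\,dt\ \longrightarrow\ \ell\,[\psi(\tilde v)-\psi(v)]$$
for either value of $\sigma$. Dominated convergence, justified by (13), completes the proof. ∎

Only a flux $O(\rho)$ meets the patch, so $L_{NN}/\zeta\to WW'/\sqrt{2\pi}+O(\rho)$. Equation (2) and Lemmas 2 and 3 now prove part (i).

For part (iii), fix $\rho$ and let $\mathbf B\to\mathbf B_\rho$ uniformly. Almost every regular collision stays regular and keeps its values of $\chi^\pm$. Hence
$$\limsup\mathcal E(\mathbf B)\le\mathcal E(\mathbf B_\rho),\qquad \limsup|A(\mathbf B)-A(\mathbf B_\rho)|\le C\mathcal E(\mathbf B_\rho).$$
Both bounds are $o(\rho)$, while $|A(\mathbf B_\rho)|$ is of order $\rho$. Lemma 2 gives the claim.

*An explicit profile.—* We next construct a profile with $\Gamma\ne0$. It is a tilted barrier that only fast particles can cross, so we first find $\psi$ at large speed. By definition,
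$$G(v)=\int dv_*\,dn\,[(v-v_*)\cdot n]_+f(v_*)\big[(\varepsilon-\varepsilon_*)s_*-(\varepsilon-\varepsilon')s'-(\varepsilon-\varepsilon_*')s_*'\big].$$
Let $|v|\to\infty$ and $v/|v|\to e$. The first term drops out at leading order because $\int fs=0$. By dominated convergence, $G/|v|^3$ tends to
$$G_\infty(e)=-\frac12\int dn\,(e\cdot n)_+\Big\{[1-(e\cdot n)^2]\operatorname{sgn}n_x+(e\cdot n)^2\operatorname{sgn}[e_x-(e\cdot n)n_x]\Big\}.$$

For $D=2$, let $\varphi$ be the angle between $e$ and the direction whose sign is taken. The two weights add up to $\cos\varphi\sin^2\varphi+|\sin\varphi|^3$ on $|\varphi|<\pi/2$. For $D=3$ the two terms are equal, and we use
$$\int(e\cdot n)\operatorname{sgn}n_x\,dn=2\pi e_x,\qquad \int(e\cdot n)^3\operatorname{sgn}n_x\,dn=\frac\pi2(3e_x-e_x^3).$$
For $e_x\neq0$, the limit $\psi_\infty=G_\infty/e_x$ of $\psi/|v|^2$ is therefore
$$\psi_\infty(e)=\begin{cases}-\dfrac1{|e_x|}\displaystyle\int_0^{|e_x|}\Big(y^2+\frac{y^3}{\sqrt{1-y^2}}\Big)dy, & D=2,\\[3mm] -\dfrac\pi4(1+e_x^2), & D=3.\end{cases} \tag{15}$$
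In both cases $\psi_\infty$ is strictly decreasing in $|e_x|$.

Let $\tau$ be the unit vector in the plane at $30^\circ$ to the $x$ axis, and let $\tau_\perp=\hat z\times\tau$. Choose a smooth function $a$ with range $[0,\Phi]$, equal to $0$ on $(-\infty,0]$ and to $\Phi/2$ on $[1,\infty)$. Set
$$b_1(r)=\delta^{-1}\,\dot a(r\cdot\tau_\perp/\delta)\;c_\delta(r\cdot\tau), \tag{16}$$
where $\dot a$ is the derivative of $a$, and $c_\delta$ is a smooth cutoff supported in $[0,1]$ and equal to $1$ on $[\delta,1-\delta]$.

Away from the ends of this strip, $I=v\cdot\tau-a$ and $u=|v_\parallel|$ are conserved. A particle crosses precisely when
$$-u<I<u-\Phi.$$
Crossing from the front, where $a=0$, raises $v\cdot\tau$ by $\Phi/2$. Crossing from the back lowers it by $\Phi/2$. Every other particle that hits the strip leaves with the specular velocity $v^{\rm sp}$.

For almost every incoming velocity the time spent in the strip is $O(\delta)$. By (13), $\Gamma(b_1)$ thus converges as $\delta\to0$ to the value $\Gamma_\Phi$ for a unit segment with these scattering rules. A perfect mirror has $\Gamma=0$, because time reversal preserves its flux measure and changes the sign of $F$. Subtracting it,
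$$\Gamma_\Phi=\sum_{\rm front,\,back}\ \int_{-u<I<u-\Phi}\big[F(v,\tilde v)-F(v,v^{\rm sp})\big]\,f\,u\,du\,dI,$$
with a further integration over $v_z$ if $D=3$.

Let $Z_\Phi>0$ be the crossing flux from one side. As $\Phi\to\infty$, the normalized measure concentrates at $u=\Phi/2+O(1/\Phi)$ and $I=-\Phi/2+O(1/\Phi)$, with $v_z=O(1)$. Its tails are negligible by (13). The limiting directions are:

| Side | $v$ | $\tilde v$ | $v^{\rm sp}$ |
|---|---|---|---|
| front | $-\tau$ | $\tau_\perp$ | $-\tau$ |
| back | $-\tau_\perp$ | $-\tau$ | $\tau_\perp$ |

The specular terms are $o(\Phi^2)$ because $\psi_\infty$ is even. We have $\tau_x=\sqrt3/2$ and $\tau_{\perp x}=-1/2$, so only crossings from the back reverse $v_x$. By (15),
$$\frac{4\Gamma_\Phi}{\Phi^2Z_\Phi}\ \longrightarrow\ \psi_\infty(\tau)-\psi_\infty(\tau_\perp)<0.$$
Hence $\Gamma(b_1)\neq0$ once $\Phi$ is large and then $\delta$ is small.

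*The generic case.—* Part (ii) follows from three properties of $\Gamma$.

First, $\Gamma$ is continuous under uniform convergence of profiles supported in a fixed disk. Indeed, almost every incoming orbit leaves the disk transversally after a finite time, so $\tilde v$ converges, and (13) provides domination. This proves openness.

Second, $\Gamma(\alpha b)$ is real analytic in $\alpha>0$. The orbit of velocity $\alpha v$ in the field $\alpha b$ is the same curve as that of $v$ in $b$. Rescaling velocities expresses $\Gamma(\alpha b)$ as a power of $\alpha$ times the integral (3) for $b$, with both Maxwellians replaced by $e^{-\beta\varepsilon}$ at $\beta=\alpha^2$. For complex $\beta$ with $\operatorname{Re}\beta>0$, the collision kernels are dominated by those at $\operatorname{Re}\beta$. The bound (13) thus holds locally uniformly in $\beta$, and the integral is holomorphic.

Third, distant profiles contribute additively. Let $b_1^h$ be the profile (16) translated by a distance $h$, and enclose $b$ and $b_1^h$ in disks of fixed radii. An orbit that meets both disks contains a straight segment joining them. At each speed, the lines meeting both disks have flux measure $O(1/h)$. By Liouville's theorem the same bound holds for these orbits, whatever the fields inside the disks. All other orbits feel at most one of the two fields. Using (13),
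$$\Gamma(\alpha b+b_1^h)=\Gamma(\alpha b)+\Gamma(b_1)+O(1/h),\qquad\text{uniformly in }\alpha. \tag{17}$$

Now take any profile $b$. If $\Gamma(\alpha b)$ is not identically zero, analyticity gives $\alpha$ arbitrarily close to $1$ with $\Gamma(\alpha b)\ne0$.

Otherwise, fix $h$ so large that (17) gives $\Gamma(\alpha b+b_1^h)\neq0$ for all $\alpha>0$. For each $\epsilon>0$, the analytic function $\alpha\mapsto\Gamma(\alpha(b+\epsilon b_1^h))$ is then nonzero at $\alpha=1/\epsilon$. It is therefore nonzero at points arbitrarily close to $\alpha=1$. Letting $\epsilon\to0$ and $\alpha\to1$ gives the required approximations of $b$, and completes the proof of the theorem. ∎

*Discussion and conclusions.—* Collisions alone can make the two-terminal thermopower of a classical gas asymmetric in the magnetic field. The mechanism is visible in $A=(\chi^-,[\varepsilon,\mathcal C]\chi^+)$. The field makes a particle's origin and destination different functions of its state, and collisions that exchange energy convert this difference into $L_{eh}\neq L_{he}$.

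A profile that is even in $y$ has $\Gamma=0$, in agreement with the mirror symmetry used in Ref. [7]. The argument given there for generic fields applies that symmetry strip by strip. However, the reflections about different strips do not combine into a single map of the trajectories.

The violation also has a thermodynamic consequence. The efficiency at maximum power is [3]
$$\eta^*=\frac{\eta_C}{2}\,\frac{L_{eh}^2}{2\det L+L_{eh}L_{he}},$$
where $\eta_C$ is the Carnot efficiency. For a symmetric matrix it cannot exceed $\eta_C/2$. Since $\Gamma(-b)=-\Gamma(b)$, we may arrange $L_{eh}>L_{he}$. At fixed density, $\mu=T\ln(\zeta\lambda_T^D)$ depends on the thermal wavelength $\lambda_T$, which does not enter the classical dynamics.

As $\lambda_T$ decreases, $\det L$ and $L_{eh}-L_{he}$ stay fixed, while $L_{eh}$ and $L_{he}$ grow without bound. Eventually $L_{eh}(L_{eh}-L_{he})>2\det L$, and then $\eta^*>\eta_C/2$. The gain is small and requires a very large $|\mu|/T$, but it shows that the time-reversible bound does not extend to two-terminal Hamiltonian devices.

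Our theorem concerns small patches and dilute hard-core gases, with the limits taken in the order shown in (4). It makes no prediction for the parameters of the multiparticle collision model simulated in Ref. [7]. How large the asymmetry can become in a dense gas remains open.
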